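\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\parbf}[1]{\par\medskip\noindent\textbf{#1}}

\swapnumbers
\newtheorem{claim}{Claim}[section]
\newtheorem{mainthm}[claim]{Monotonicity theorem}
\newtheorem{seplemma}[claim]{Separation lemma}

\begin{document}

\title{Monotonicity of saddle maps via winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Petrunin--Stadler monotonicity theorem;
it needs no curvature bound on the target.
\end{abstract}

\section{Introduction}

Let $\DD\subset\CC$ be the closed unit disc, and let $\Delta$ be a copy of $\DD$
with a geodesic metric that induces the usual topology.
By a geodesic $[p,q]$ we mean a shortest path from $p$ to~$q$.

A continuous map $f\colon\DD\to\Delta$ is \emph{saddle} if there is no geodesic $[p,q]$
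for which $\DD\setminus f^{-1}[p,q]$ has a component disjoint from~$\partial\DD$.
A continuous map is \emph{monotone} if all its fibers are nonempty and connected.

\begin{mainthm}\label{main}
Suppose that $\Delta$ is uniquely geodesic.
If a saddle map $f\colon\DD\to\Delta$ restricts to a monotone map
$\partial\DD\to\partial\Delta$, then it is monotone.
\end{mainthm}

This theorem is due to Anton Petrunin and Stephan Stadler \cite{PS}.
It is a synthetic counterpart of the results of Richard Schoen and Shing Tung Yau \cite{SY}
and of J\"urgen Jost \cite{J} on univalent harmonic maps.
The statement in \cite{PS} has two more hypotheses:
$\Delta$ is $\CAT(\kappa)$, and its geodesics vary continuously with their ends.
We will not need the first, and the second is automatic.

To our knowledge, the proof in \cite{PS} is the only one in the literature.
It uses angles at a point $x$ to define a family of convex half-discs with convex complements,
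and assembles their inverse images into a subset of $\DD\times\partial\Delta$.
A theorem from Gerald Ungar's work on fibrations \cite{U} is then applied twice,
to find the fundamental group of this subset and to compare it with that of
$\DD\setminus f^{-1}\{x\}$.
Interior and boundary points $x$ are treated separately.

We replace this construction by one real function.
Suppose $f(a)=f(b)=x$ and $f(z)\ne x$.
Separate $x$ from $f(z)$ by a geodesic, join $a$ to $b$ by a path whose image stays on the side of~$x$,
and measure the angle that this path sweeps out as seen from~$z$.
The result does not depend on the choices.
It is therefore a continuous branch of $\arg\frac{b-z}{a-z}$ off the fiber,
and this forces the fiber to be connected.

The tools are the Jordan curve theorem and the basic properties of winding numbers.
Geodesics may branch and may run along~$\partial\Delta$;
everything we need to know about them is proved in Section~\ref{sec:half-planes}.
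The argument itself is in Section~\ref{sec:monotonicity}.

Several ingredients are borrowed.
The idea of pulling back a continuous family of half-discs,
with a connected set of choices at each point, comes from \cite{PS};
an extension of the map to the whole plane appears in the final remarks there.
Inverse images of lines were used already by Hellmuth Kneser \cite{K} for harmonic maps.
Detecting connectedness by a branch of $\arg\frac{b-z}{a-z}$ is a classical method
of Karol Borsuk and Samuel Eilenberg, see \cite{E},
and the grid of squares at the end of the proof is a textbook device \cite[13.5]{R}.

\section{Half-planes}\label{sec:half-planes}

From now on $\Delta$ is uniquely geodesic.
Since $\Delta$ is compact, the Arzel\`a--Ascoli theorem shows that $[p,q]$,
parametrized by $[0,1]$ at constant speed, is continuous in $(p,q)$.
Uniqueness also gives the following:
\begin{equation}\label{eq:pass}
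\text{if $x\in[p,q]$ and $[p,u]$ meets $[x,q]$, then $x\in[p,u]$.}
\end{equation}
Indeed, if $w$ is a common point, then $x\in[p,w]\subset[p,u]$.

Regard $\Delta$ as the unit disc in~$\CC$.
For distinct $s,t\in\partial\Delta$, define the \emph{line}
\[\ell(s,t)=\{\,rs : r\ge1\,\}\cup[s,t]\cup\{\,rt : r\ge1\,\}.\]
Together with $\infty$, it is a Jordan curve in the Riemann sphere.
So it is the common boundary of the two components of $\CC\setminus\ell(s,t)$,
which we call \emph{half-planes}.
The two rays cut $\CC\setminus\Delta$ into two open sectors, one in each half-plane.
Let $H(s,t)$ be the half-plane whose sector lies over the counterclockwise arc from $s$ to~$t$;
the other half-plane is then $H(t,s)$.

Half-planes are stable in the following sense:
\begin{equation}\label{eq:stable}
\text{a compact set $K\subset H(s,t)$ lies in $H(s',t')$ for all $(s',t')$ near $(s,t)$.}
\end{equation}
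To see this, enlarge $K$ to a connected compact subset of $H(s,t)$ that contains a point of the sector.
This set misses $\ell(s',t')$, and the point lies in the sector of $H(s',t')$.

For distinct $p,x\in\Delta$, define the \emph{shadow} of $x$ lit from $p$ as
\[\sigma_p(x)=\{\,t\in\partial\Delta : x\in[p,t]\,\}.\]

\begin{claim}\label{shadow}
The shadows $\sigma_p(x)$ and $\sigma_x(p)$ are disjoint closed arcs, possibly single points.
\end{claim}

\begin{proof}
If $x\in[p,t]$, then $p\notin[x,t]$, so the two shadows are disjoint.
They are closed by continuity of geodesics.
It remains to show that $\sigma_p(x)$ is nonempty and connected.

If $x\in\partial\Delta$, then $x\in\sigma_p(x)$.
Otherwise $\partial\Delta$ winds around~$x$.
The geodesics $[p,t]$ contract $\partial\Delta$ to~$p$, so one of them passes through~$x$.

If $\sigma_p(x)$ is disconnected, then there are points $t,u,t',u'$ in this cyclic order on $\partial\Delta$
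such that $t,t'$ are in the shadow and $u,u'$ are not.
The paths $[t,x]\cup[x,t']$ and $[u,p]\cup[p,u']$ have interlaced ends, so they meet.
By \eqref{eq:pass}, $u$ or $u'$ is in the shadow, a contradiction.
\end{proof}

\begin{seplemma}\label{separation}
For distinct $x,y\in\Delta$, the set
\[S(x,y)=\{\,(s,t) : x\in H(s,t),\ y\in H(t,s)\,\}\]
is nonempty and connected.
\end{seplemma}

\begin{proof}
By \eqref{eq:stable}, the sets $S(x,y)$ and $S(y,x)$ are open in $\partial\Delta\times\partial\Delta$.
Let $P$ and $P'$ be their projections to the first factor.
By Claim~\ref{shadow}, the set
\[G=\partial\Delta\setminus\bigl(\sigma_y(x)\cup\sigma_x(y)\bigr)\]
consists of two open arcs.
Fix $s\in\partial\Delta$, and let us find the lines $\ell(s,t)$ that separate $x$ from~$y$.

Suppose $s\notin G$; say, $x\in[s,y]$.
If $\ell(s,t)$ separates $x$ from $y$, then $[s,t]$ meets $[x,y]$.
By \eqref{eq:pass}, the line contains $x$, which is absurd.
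So there are no such lines.

Suppose $s\in G$.
Then $s\ne x,y$, and no geodesic from $s$ contains both $x$ and~$y$.
Hence $\sigma_s(x)$ and $\sigma_s(y)$ are disjoint closed arcs in $\partial\Delta\setminus\{s\}$.
Let $t$ run counterclockwise through $\partial\Delta\setminus\{s\}$.
When $t$ is close to $s$, the line $\ell(s,t)$ misses the Euclidean segment from $x$ to~$-2s$.
Thus $x$, like $-2s$, starts in $H(t,s)$ and ends in $H(s,t)$.
By \eqref{eq:stable}, it cannot change sides while it is off the line.
Therefore
\[x\in H(t,s)\ \text{ for $t$ before $\sigma_s(x)$},
\qquad
x\in H(s,t)\ \text{ for $t$ after $\sigma_s(x)$},\]
and likewise for~$y$.
So $\ell(s,t)$ separates $x$ from $y$ exactly when $t$ lies in the open arc between the two shadows.
All these pairs $(s,t)$ belong to $S(x,y)$ if $\sigma_s(x)$ comes first, and to $S(y,x)$ otherwise.

We have shown that $G$ is the disjoint union of the open sets $P$ and~$P'$.
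Neither is empty, since swapping $s$ and $t$ interchanges $S(x,y)$ and $S(y,x)$.
Hence $P$ is one of the two arcs of~$G$.
The projection $S(x,y)\to P$ is an open map with connected fibers onto a connected set,
so $S(x,y)$ is connected.
\end{proof}

\section{Monotonicity}\label{sec:monotonicity}

Let $f$ be as in Theorem~\ref{main}.
Extend it to a continuous map $\CC\to\CC$ by setting
\[f(ru)=rf(u)\quad\text{for}\quad u\in\partial\DD,\ r\ge1.\]
The fibers over points of $\Delta$ do not change.
Recall that a monotone map between circles has degree $\pm1$ and pulls arcs back to arcs.

\begin{claim}\label{connected}
For every half-plane $H$, the open set $f^{-1}H$ is connected and unbounded.
\end{claim}

\begin{proof}
Let $H=H(s,t)$.
Since $f|_{\partial\DD}$ is monotone, the part of $f^{-1}H$ outside $\DD$ is a sector over an arc;
in particular, it is connected and unbounded.

Take $z\in\DD\cap f^{-1}H$.
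Since $f$ is saddle, the component of $z$ in $\DD\setminus f^{-1}[s,t]$ contains a point $u\in\partial\DD$.
Add to this component the ray $\{\,ru : r\ge1\,\}$.
We get a connected set whose image misses $\ell(s,t)$, because $f(u)\ne s,t$.
So this set lies in $f^{-1}H$, and it joins $z$ to the sector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $x\in\Delta$.
The fiber $F=f^{-1}\{x\}$ is nonempty, since $f|_{\partial\DD}$ has nonzero degree.
Suppose that $F$ is the disjoint union of nonempty compact sets $A$ and~$B$.
The set $F\cap\partial\DD$ is connected or empty, so we may assume that $A$ misses~$\partial\DD$.
Pick $a\in A$ and $b\in B$.

Given $z\in\DD\setminus F$, choose a pair $(s,t)\in S(x,f(z))$
and a path $\alpha$ from $a$ to $b$ in $f^{-1}H(s,t)$;
they exist by \ref{separation} and~\ref{connected}.
This path misses~$z$.
Let $\varphi(z)$ be the increment of $\arg(w-z)$ as $w$ runs along~$\alpha$.
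\begin{enumerate}
\item[(i)] \emph{The value $\varphi(z)$ does not depend on $\alpha$.}
Two such paths form a loop in $f^{-1}H(s,t)$.
The set $f^{-1}H(t,s)$ contains $z$ and misses the loop.
By Claim~\ref{connected}, this set is connected and unbounded,
so the loop has winding number zero around~$z$.

\item[(ii)] \emph{The value $\varphi(z)$ does not depend on $(s,t)$.}
By \eqref{eq:stable} applied to the image of $f\circ\alpha$, the same path serves for all nearby pairs.
So the value is locally constant on $S(x,f(z))$, and this set is connected by Lemma~\ref{separation}.

\item[(iii)] \emph{The function $\varphi$ is continuous.}
The same pair and the same path serve for all points near~$z$.
\end{enumerate}
Thus $\varphi$ is a continuous branch of $\arg\frac{b-z}{a-z}$ on $\DD\setminus F$.
Consequently, every closed curve in $\DD\setminus F$ has equal winding numbers around $a$ and~$b$.

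Now take a square grid whose edges avoid~$a$,
so fine that the closed squares meeting $A$ lie in $\DD\setminus B$.
Add up the positively oriented boundaries of these squares.
Each edge that meets $A$ belongs to two of the squares and cancels.
What remains is a sum of closed curves in $\DD\setminus F$
with total winding number $1$ around $a$ and $0$ around~$b$, a contradiction.
\end{proof}

\section{Final remarks}

\parbf{On the flat disc.}
If $\Delta$ is the Euclidean unit disc, then one can always separate $x$ from $f(z)$
by the chord on their perpendicular bisector.
This chord is continuous in~$z$, so $\varphi$ is continuous by (i) and \eqref{eq:stable}.
In this case shadows, the separation lemma and step (ii) can all be omitted.

This already covers the ``baby theorem'' of \cite{PS}:
a saddle map $\DD\to\DD$ that fixes $\partial\DD$ pointwise and has totally disconnected fibers
is a homeomorphism.
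The other known proof of this case, also given in \cite{PS},
rests on a theorem of Samuil Shefel about the induced length metric.

\parbf{On the role of the metric.}
The metric served only to supply a simple arc $[p,q]=[q,p]$ between any two points, with $[p,p]=\{p\}$.
The proof applies to every such system of arcs in the disc, provided that it is closed under taking subarcs
and admits parametrizations that are continuous in $(p,q)$.
The saddle condition is needed only for the arcs with both ends on~$\partial\Delta$.

\end{document}
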